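\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,a4wide,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pv}{\operatorname{p.v.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hypo}{Hypothesis [L]}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A logarithmic scheme for generating functions\\ and walks on the slit plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give conditions on a bivariate generating function with a square-root singularity under which its Wiener--Hopf factors are not D-finite.
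We then apply this scheme to walks in $\Z^2$ that avoid a half-line, for any finite step set with positive weights.
Unless the steps lie in a half-plane, the generating function is algebraic exactly when the walks cannot jump over the half-line.
This proves a conjecture made by Bousquet-M\'elou in 2001.
When jumps are possible, we show moreover that the length generating function is not D-finite, and that the generating function for every single endpoint is transcendental.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic question about a generating function is whether it is algebraic, or at least D-finite, i.e., a solution of a linear differential equation with polynomial coefficients.
Negative answers can often be read off from its singularities.
For instance, a logarithmic term in a singular expansion rules out algebraicity~\cite{Fl87}.
To classify an infinite family of models in this way, one needs a scheme which produces such a term from properties shared by the whole family.

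Schemes of this kind are well developed for limit laws; see~\cite[Chapter~IX]{FlSe09}.
Drmota and Soria~\cite{DrSo97} studied bivariate functions $f$ with a local decomposition $1/f=g+h\sqrt{1-z/\rho}$.
Wallner~\cite{Wa20} found conditions under which the analytic part $g$ acts through its derivative $g_z$ in the window where $z-\rho$ is of order $1/n$ and the second variable is within $\Oc(n^{-1/2})$ of $1$.
The outcome is a half-normal law, for example for the returns to zero of walks without drift.
We use the same decomposition, the same window, and the same derivative to decide the nature of a generating function.

Our application concerns \emph{walks on the slit plane}.
These start at the origin of $\Z^2$, take their steps in a finite set $\Sc$, and have no further vertex on the half-line $\Hc=\{(k,0):k\le0\}$.
Bousquet-M\'elou and Schaeffer~\cite{BoSc02} discovered that their generating function is algebraic for the square lattice and for other symmetric step sets.
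Bousquet-M\'elou~\cite{Bo01} extended this to all sets whose steps have height $-1$, $0$, or $1$, and found one family for which the generating function is not D-finite.
She asked for a complete classification, and conjectured that algebraicity holds if and only if a walk cannot cross $\Hc$ without hitting it.
The precise form of the conjecture, which excludes degenerate step sets, is~\cite[Conjecture~1.1]{Ru04}.
The best result known to us is due to Rubey~\cite{Ru04}.
He proved the conjecture for Cartesian products of a set of horizontal and a set of vertical increments, provided that no vertical increment is smaller than $-2$.

In this paper we prove the conjecture for all step sets and all positive weights; see Theorem~\ref{theo:class} and Table~\ref{tab:class}.
The classification persists for the univariate series which count the walks with a free or with a prescribed endpoint.
We also show that, for non-degenerate step sets and admissible lengths $n$, the number of walks ending at $(i,j)$ is
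\[
 K_{ij}\,\mu^n n^{-3/2}\left(1-\frac{\kappa}{\sqrt{\pi n}}+\Oc\left(\frac{\log n}{n}\right)\right).
\]
The constant $\kappa\ge0$ is explicit, does not depend on the endpoint, and vanishes exactly in the algebraic cases.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Step set & Length and endpoint & Length only & One fixed endpoint\\
\midrule
In a half-plane & algebraic & algebraic & \\
Otherwise, no jumps & algebraic & algebraic & algebraic\\
Otherwise, with jumps & not D-finite & not D-finite & transcendental\\
\bottomrule
\end{tabular}
\caption{The nature of the generating functions of walks on the slit plane. The first row is elementary, the second is due to Bousquet-M\'elou~\cite{Bo01}, and the third is our main result.}
\label{tab:class}
\end{table}

Several ingredients come from earlier work.
The reduction to a Wiener--Hopf factorization of the generating function of bridges is from~\cite{Bo01}.
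Both~\cite{Bo01} and~\cite{Ru04} detect transcendence by a negative integer power of $n$ in an asymptotic expansion.
Rubey saw that for product sets this term is governed by the constant term in the singular expansion of bridges, and he left open whether that constant can vanish.
We show that it is positive whenever jumps are possible, a fact which has a known counterpart in the potential theory of random walks~\cite{Uc11}.
Our scheme removes the need for a product structure.
For the length generating function there is a further difficulty: a pole may coalesce with the branch points, and then the local expansion at the dominant singularity does not suffice.
We resolve this case by following an integral from the singularity all the way to $z=0$.

\medskip
{\bf Plan of this article.}
Section~\ref{sec:scheme} contains the scheme, and Section~\ref{sec:appl} its applications.
We state the classification in Section~\ref{sec:def} and check the conditions of the scheme for bridges in Section~\ref{sec:bridges}.
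Walks with a prescribed endpoint are treated in Section~\ref{sec:fixed}, and walks with a free endpoint in Section~\ref{sec:free}.
In Section~\ref{sec:returns} we allow returns to the slit at a cost, and find that no non-degenerate model remains D-finite.

\section{The logarithmic theorem}
\label{sec:scheme}

Let $f(z,x)$ be a power series in $z$ with constant term $1$, whose coefficients are real Laurent polynomials in $x$. We write
\[
 L=\log f=\sum_{k\in\Z}L_k(z)x^k,\qquad
 L_+=\sum_{k>0}L_k(z)x^k,\qquad L_{\le}=L-L_+ .
\]
The series $f_+=\exp L_+$ is the positive \emph{Wiener--Hopf factor} of $f$.
Let $\T$ be the unit circle.
In the following hypothesis both variables are scaled so that the singularity lies at $(1,1)$.

\begin{hypo}
The series $L$ converges near $\{0\}\times\T$ and continues analytically to a neighborhood of $([0,1]\times\T)\setminus\{(1,1)\}$.
For $z<1$ and $x\in\T$, both close to $1$, we have
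\begin{equation}
\label{eq:decomp}
 \frac1{f(z,x)}=g(z,x)+h(z,x)\sqrt{\Delta},\qquad \Delta=1-\frac{z}{\rho(x)},
\end{equation}
with the principal square root.
Here $g$ and $h$ are analytic at $(1,1)$, $\rho$ is analytic at $1$, and all three are real for real arguments. They satisfy
\[
 \rho(1)=1,\qquad \rho'(1)=0,\qquad \rho''(1)<0,\qquad h(1,1)>0,\qquad g(\rho(x),x)\equiv0 .
\]
\end{hypo}

Throughout the paper we put
\[
 Z=\frac1z-1,\qquad \lambda=-\frac{\rho''(1)}2,\qquad \kappa=\frac{g_z(1,1)}{h(1,1)} .
\]
For $z<1$ close to $1$, let $X_-(z)<1<X_+(z)$ be the two solutions of $\rho(x)=z$ near $1$, and define the principal value integral
\begin{equation}
\label{eq:N}
 N(z)=\pv\int_{X_-(z)}^{X_+(z)}\log\left(\frac{h\sqrt\Delta-g}{h\sqrt\Delta+g}\right)\frac{dx}{x(x-1)} .
\end{equation}

\begin{theorem}[Logarithmic scheme]
\label{theo:scheme}
Let $f(z,x)$ satisfy {\rm[L]}.
\begin{enumerate}
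\item Consider one of the following functions $J(z)$, with the associated constant $\gamma$:
\[
\begin{array}{lll}
 J(z)=L_k(z), & k\in\Z, & \gamma=1;\\[1mm]
 J(z)=L_+(z,x), & |x|\le1,\ x\ne1,\quad & \gamma=x/(1-x);\\[1mm]
 J(z)=L_\le(z,x),\quad & |x|\ge1,\ x\ne1, & \gamma=x/(x-1).
\end{array}
\]
Then for $z<1$ close to $1$ we have
\begin{equation}
\label{eq:form}
 J(z)=a_0(Z)+a_1(Z)\sqrt Z+a_2(Z)\,Z\log Z,
\end{equation}
where $a_0,a_1,a_2$ are analytic in a disc around $0$, and
\[
 a_1(0)=-\frac{\gamma}{2\sqrt\lambda},\qquad a_2(0)=\frac{\kappa}{2\pi}\,a_1(0).
\]
If $x$ ranges over a compact set of admissible values, then the disc can be chosen independently of $x$, and the $a_m$ are continuous in $(Z,x)$.
\item If $g_z(1,1)\ne0$ and $\gamma\ne0$, then neither $e^{J(z)}$ nor $e^{-J(z)}$ is D-finite.
\item If $N(z)$ does not vanish identically near $z=1$, then $f_+(z,1)/\sqrt{f(z,1)}$ is not D-finite.
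\end{enumerate}
\end{theorem}

The proof rests on two model integrals.

\begin{lemma}
\label{lem:int}
Let $\varphi(Z,w)$ be analytic and bounded for $|Z|<4\eta^2$ and $|w|<2\eta$. For $0<Z<\eta^2/2$ we have
\begin{align*}
 \int_{-\eta}^{\eta}\varphi(Z,w)\log(Z+w^2)\,dw&=b_0(Z)+b_1(Z)\sqrt Z,\\
 \int_{-\eta}^{\eta}\varphi(Z,w)\sqrt{Z+w^2}\,dw&=b_2(Z)+b_3(Z)\,Z\log Z .
\end{align*}
The $b_m$ are analytic for $|Z|<\eta^2/2$ and depend continuously on $\varphi$. Furthermore, $b_1(0)=2\pi\varphi(0,0)$ and
\begin{equation}
\label{eq:b3}
 b_3(Z)=-\frac1\pi\int_{-1}^1\varphi\bigl(Z,it\sqrt Z\bigr)\sqrt{1-t^2}\,dt,\qquad b_3(0)=-\frac{\varphi(0,0)}2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is even in $w$.
Write $2w\int_0^w\varphi(Z,s)\,ds=\Psi(Z,w^2)$.
After an integration by parts, the first integral is an analytic function of $Z$ minus $\int_{-\eta}^\eta\Psi(Z,w^2)(Z+w^2)^{-1}dw$.
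Replacing $\Psi(Z,w^2)$ by $\Psi(Z,-Z)=-2\varphi(0,0)Z+\Oc(Z^2)$ changes this by an analytic function.
The first claim now follows from
\[
 \int_{-\eta}^\eta\frac{dw}{Z+w^2}=\frac{\pi}{\sqrt Z}-\frac2{\sqrt Z}\arctan\frac{\sqrt Z}\eta,
\]
where the last term is analytic for $|Z|<\eta^2$.

For the second claim let $j_m=\int_{-\eta}^\eta w^{2m}\sqrt{Z+w^2}\,dw$. We have
\begin{align*}
 j_0&=\eta\sqrt{Z+\eta^2}+Z\log\bigl(\eta+\sqrt{Z+\eta^2}\bigr)-\tfrac12Z\log Z,\\
 (2m+2)j_m&=2\eta^{2m-1}(Z+\eta^2)^{3/2}-(2m-1)Zj_{m-1},\qquad m\ge1 .
\end{align*}
By induction,
\[
 j_m=e_m(Z)-\frac{(-Z)^m}{\pi}\,Z\log Z\int_{-1}^1t^{2m}\sqrt{1-t^2}\,dt,
\]
where $e_m$ is analytic and uniformly $\Oc(\eta^{2m})$ for $|Z|<\eta^2/2$.
Since $|[w^{2m}]\varphi|\le(2\eta)^{-2m}\sup|\varphi|$, we may sum over the Taylor series of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:scheme}]
We begin with the local form of $L$.
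As $g$ vanishes on the curve $\Delta=0$, we can write $g=-\Delta\tilde g$ with $\tilde g$ analytic and $\tilde g(1,1)=g_z(1,1)$.
Then $1/f=h\sqrt\Delta\,(1-\tilde g\sqrt\Delta/h)$.
On the circle we introduce the local coordinate $w=\sqrt\lambda\,\theta+\Oc(\theta^2)$ given by $w^2=1-1/\rho(e^{i\theta})$, so that $\Delta=z(Z+w^2)$.
Taking logarithms and separating even and odd powers of $\sqrt\Delta$ gives
\begin{equation}
\label{eq:Llocal}
 L(z,e^{i\theta})=-\tfrac12\log(Z+w^2)+A(Z,w)+C(Z,w)\sqrt{Z+w^2},
\end{equation}
with $A$ and $C$ analytic at the origin. Here
\begin{equation}
\label{eq:C}
 C(0,0)=\kappa,\qquad 2C\sqrt{Z+w^2}=\log\frac{h\sqrt\Delta-g}{h\sqrt\Delta+g}.
\end{equation}

Each function in the first part has the form
\[
 J(z)=\frac1{2\pi i}\oint L(z,\zeta)\,\phi(\zeta)\,\frac{d\zeta}{\zeta},
 \qquad \phi(\zeta)=\zeta^{-k},\quad\frac{x}{\zeta-x},\quad\text{or}\quad\frac{x}{x-\zeta},
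\]
and in each case $\phi(1)=\gamma$.
The contour consists of a short arc $\zeta=e^{i\theta}$, $|\theta|\le\delta$, which avoids the given compact set of values of $x$, and of the rest of $\T$.
We push this rest slightly outwards in the second case and slightly inwards in the third, keeping its ends fixed.
By [L], its contribution is analytic at $z=1$.

For small $\delta$, the image of the short arc lies in the double sector $|\Im w|\le|\Re w|/2$, where $\Re(Z+w^2)>0$ for $Z>0$.
Hence we may replace it by the polygonal path through $w(-\delta)$, $-\eta$, $\eta$, $w(\delta)$, for a small $\eta>0$.
The two outer segments stay away from $w=0$ and give functions analytic at $Z=0$.
On the middle segment we insert~\eqref{eq:Llocal} and apply Lemma~\ref{lem:int}.
This yields~\eqref{eq:form}, with the claimed uniformity and with
\[
 a_1(0)=\frac{\gamma}{2\pi\sqrt\lambda}\cdot\Bigl(-\frac12\Bigr)\cdot2\pi,\qquad
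 a_2(0)=\frac{\gamma}{2\pi\sqrt\lambda}\cdot\Bigl(-\frac\kappa2\Bigr).
\]

Next, let $J$ be any function which is analytic along $[0,1)$ and satisfies~\eqref{eq:form} with $a_2\not\equiv0$.
Continuing $e^J$ along $2m$ turns around $z=1$ multiplies it by the $m$-th power of $\exp(4\pi iZa_2(Z))$.
This function is not constant, so its powers are linearly independent over $\mathbb C$.
But all branches of a D-finite function solve the same linear differential equation, and therefore span a space of finite dimension.
Thus $e^J$ is not D-finite. Applied to $\pm J$, this proves the second part.

It remains to treat $x=1$, where the pole of $\phi$ meets the singularity.
The principal value of $\frac1{2\pi}\int_{-\pi}^{\pi}e^{ik\theta}(e^{i\theta}-1)^{-1}d\theta$ is $1/2$ for $k>0$ and $-1/2$ for $k\le0$. Therefore
\[
 J(z):=L_+(z,1)-\frac12L(z,1)=\frac1{2\pi}\pv\int_{-\pi}^{\pi}L(z,e^{i\theta})\frac{d\theta}{e^{i\theta}-1}.
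\]
A principal value is the mean of the integrals over two contours passing on either side of the pole, so we can deform the contour as before.
Write $d\theta/(e^{i\theta}-1)=\chi(w)\,dw/w$ with $\chi$ analytic.
The functions $\log(Z+w^2)$ and $\sqrt{Z+w^2}$ are even in $w$.
Hence on $[-\eta,\eta]$ we may replace $\chi/w$, $A\chi/w$, and $C\chi/w$ by their even parts, which are analytic.
So Lemma~\ref{lem:int} applies, and $J$ has the form~\eqref{eq:form}. By~\eqref{eq:b3},
\[
 Za_2(Z)=-\frac1{2\pi^2i}\pv\int_{-i\sqrt Z}^{i\sqrt Z}C(Z,w)\sqrt{Z+w^2}\;\frac{\chi(w)\,dw}{w}.
\]
Along this segment $x=e^{i\theta}$ is real and runs from $X_+$ to $X_-$, and $\chi(w)\,dw/w=dx/(ix(x-1))$.
With~\eqref{eq:C} we obtain $Za_2(Z)=-N(z)/(4\pi^2)$.
The third part now follows from the previous paragraph.
\end{proof}

Table~\ref{tab:compare} sets our conditions beside those of the half-normal theorem.
In both schemes, $g$ is of order $1/n$ when $z=1+s/n$ and $x=e^{it/\sqrt n}$.
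In the half-normal case the square-root term has the same order, so $g_z$ enters the limit law.
In our case the square-root term is larger by a factor $\sqrt n$.
Thus $g_z$ only appears in a correction of relative order $n^{-1/2}$, which after integration over $x$ becomes the term $Z\log Z$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Half-normal & Logarithmic\\
\midrule
$\rho(x)$ & constant & $\rho'(1)=0$, $\rho''(1)<0$\\
$g(1,1)$, $g_x(1,1)$ & $=0$ & $=0$\\
$g_z(1,1)$ & $\ne0$ & $\ne0$\\
$h(1,1)$ & $=0$ & $>0$\\
\bottomrule
\end{tabular}
\caption{The main conditions on the decomposition~\eqref{eq:decomp} in~\cite[Theorem~2.1]{Wa20} and in the second part of Theorem~\ref{theo:scheme}.}
\label{tab:compare}
\end{table}

\begin{remark}
The step from a logarithm in $J$ to the non-D-finiteness of $e^J$ is in the spirit of Singer's theorem~\cite{Si86} that $J'$ and $e^J$ are both D-finite only if $J'$ is algebraic.
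The direct argument above does not require $J$ to be D-finite.
\end{remark}

\section{Applications to walks on the slit plane}
\label{sec:appl}

We now apply Theorem~\ref{theo:scheme} to the generating function of walks ending on the horizontal axis, with $x$ marking the final abscissa.
For the kernel method and its small and large roots we refer to Banderier and Flajolet~\cite{BaFl02}.

\subsection{The slit plane and the Wiener--Hopf factorization}
\label{sec:def}

\begin{definition}
A \emph{step set} is a finite set $\Sc\subset\Z^2$ with weights $p_s>0$ for $s\in\Sc$.
The \emph{height} of a step is its second coordinate, and the \emph{step polynomial} is $P(x,y)=\sum_{(i,j)\in\Sc}p_{(i,j)}x^iy^j$.
The set $\Sc$ is \emph{degenerate} if it lies in a closed half-plane bounded by a line through the origin.
It is \emph{jumping} if it is non-degenerate and the absolute value of some height exceeds the greatest common divisor of all heights.
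\end{definition}

The weight of a walk is the product of the weights of its steps.
Let $s_{ij}(n)$ be the total weight of the walks of length $n$ on the slit plane which end at $(i,j)$, and put
\[
 S_{ij}(z)=\sum_{n\ge0}s_{ij}(n)z^n,\qquad S(z,x,y)=\sum_{i,j}S_{ij}(z)x^iy^j .
\]
We denote by $\Lambda$ the subgroup of $\Z^2$ generated by $\Sc$.

\begin{theorem}[Classification of step sets]
\label{theo:class}
Let $\Sc$ be a step set.
\begin{enumerate}
\item If $\Sc$ is not jumping, then $S(z,x,y)$ is algebraic, and hence so is $S(z,1,1)$.
\item If $\Sc$ is jumping, then for all $x,y>0$ the series $z\mapsto S(z,x,y)$ is not D-finite. In particular, neither $S(z,1,1)$ nor the trivariate series $S(z,x,y)$ is D-finite.
\item If $\Sc$ is non-degenerate and $(i,j)\in\Lambda\setminus\Hc$, then $S_{ij}(z)$ is transcendental if and only if $\Sc$ is jumping.
\end{enumerate}
\end{theorem}

A \emph{bridge} is an unconstrained walk ending on the horizontal axis. More generally, let
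\[
 G_j(z,x)=[y^j]\frac1{1-zP(x,y)},\qquad B(z,x)=G_0(z,x).
\]
The generating function $B$ of bridges is algebraic~\cite{BaFl02,Bo01}.
The next proposition and the algebraicity results for small heights are due to Bousquet-M\'elou~\cite{Bo01}.
We include the short proofs in order to cover weights.

\begin{proposition}
\label{prop:WH}
With $B_+$ the positive Wiener--Hopf factor of $B$, we have
\begin{equation}
\label{eq:WH}
 S(z,x,y)=\frac{B_+(z,x)}{B(z,x)\,(1-zP(x,y))}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega(z,x)$ count the non-empty walks whose first return to $\Hc$ is their last vertex.
Appending a step to a walk gives $(1-zP)S=1-\Omega$, and thus $[y^0]S=(1-\Omega)B$.
Now $\log([y^0]S)$ contains only positive powers of $x$, and $\log(1-\Omega)$ only non-positive ones.
Hence $[y^0]S=B_+$ and $1-\Omega=B_+/B$.
\end{proof}

For a non-degenerate step set we make two normalizations.
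First, $\Lambda$ has a basis $(k_1,0)$, $(k_2,m)$ with $k_1>0$, where $m>0$ is the greatest common divisor of the heights.
In this basis $\Hc\cap\Lambda$ becomes $\Hc$, so we may assume that $\Lambda=\Z^2$.
Second, $\log P(e^s,e^t)$ has a positive definite Hessian and tends to infinity with $|(s,t)|$.
Hence $P$ attains its minimum $\mu$ on $(0,\infty)^2$ at a unique point $(x_0,y_0)$.
We replace $p_{(i,j)}$ by $p_{(i,j)}x_0^iy_0^j/\mu$, which multiplies $s_{ij}(n)$ by $x_0^iy_0^j\mu^{-n}$.
Neither change affects Theorem~\ref{theo:class}. So we assume from now on that every non-degenerate step set satisfies
\begin{equation}
\label{eq:norm}
 \Lambda=\Z^2,\qquad P(1,1)=1,\qquad P_x(1,1)=P_y(1,1)=0 .
\end{equation}
We put $\sigma^2=P_{yy}(1,1)$ and write $P=\sum_{j=-c}^dP_j(x)y^j$, where $-c$ and $d$ are the extreme heights.
Then $c,d\ge1$, and $\Sc$ is jumping if and only if $\max(c,d)\ge2$.
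Since the origin is interior to the convex hull of $\Sc$, some closed walk uses all the steps.
Consequently, unconstrained walks reach every point of $\Z^2$.

\begin{proof}[Proof of the first part of Theorem~\ref{theo:class}]
By~\eqref{eq:WH} it suffices to show that $B_+$ is algebraic.
Suppose that $k_1i+k_2j\ge0$ for all steps $(i,j)$, where $(k_1,k_2)\ne(0,0)$.
If $k_1<0$, then $B$ contains no positive power of $x$, and $B_+=1$.
If $k_1>0$, it contains no negative power, and $B_+=B(z,x)/B(z,0)$.
If $k_1=0$, bridges use only horizontal steps, and $B=1/(1-z[y^0]P)$.
If instead $\Sc$ is non-degenerate with $c=d=1$, then
\[
 B=\bigl((1-zP_0)^2-4z^2P_{-1}P_1\bigr)^{-1/2}.
\]
In the last two cases $B=Q^{-\nu}$ with $\nu\in\{1,\frac12\}$, where $Q\in\R[z,x,1/x]$ and $Q(0,x)=1$.
Factoring $Q$ for small $z$ gives $B_+=\prod_X(1-x/X)^{-\nu}$, where $X$ runs over the roots of $Q$ outside $\T$. This is algebraic.
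\end{proof}

\subsection{Bridges}
\label{sec:bridges}

In the rest of the paper $\Sc$ is non-degenerate.
For $x>0$, let $\tau(x)$ be the point where $y\mapsto P(x,y)$ is minimal on $(0,\infty)$, and put $\rho(x)=1/P(x,\tau(x))$.
The convexity of $\log P(e^s,e^t)$ shows that $-\log\rho(e^s)$ is analytic, has a positive second derivative, and tends to infinity with $|s|$.
By~\eqref{eq:norm} we have $\rho(1)=1$, $\rho'(1)=0$, and $\rho''(1)<0$.

Let $x>0$ and $0<z\le\rho(x)$.
The kernel equation $zP(x,y)=1$ has two positive roots $u\le\tau(x)\le v$, which form a double root if $z=\rho(x)$.
It has no other root in the annulus $u\le|y|\le v$.
Indeed, there $|zP(x,y)|\le zP(x,|y|)\le1$, so $zP(x,y)=1$ forces $y^j>0$ for all heights $j$, and hence $y>0$.
By Rouch\'e's theorem on $|y|=\tau(x)$, and by continuity for $z=\rho(x)$, there are $c-1$ roots with $|y|<u$ and $d-1$ roots with $|y|>v$.
We define
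\[
 I_j^\pm(z,x)=\frac1{2\pi i}\oint\frac{dy}{y^{j+1}(1-zP(x,y))},
\]
where the circle has a radius slightly smaller than $u$ for $I_j^-$, and slightly larger than $v$ for $I_j^+$.
As the circles can be kept fixed locally, these functions are analytic in $(z,x)$, also at $z=\rho(x)$.
For $z<\rho(x)$, the same integral over $|y|=\tau(x)$ equals $G_j$. The residue theorem gives
\begin{equation}
\label{eq:res}
 G_j=I_j^-+r_-u^{-j}=I_j^++r_+v^{-j},\qquad
 r_-=\frac{-1}{zuP_y(x,u)}>0,\quad r_+=\frac1{zvP_y(x,v)}>0 .
\end{equation}

The following lemma links the size of the steps to the condition $g_z\ne0$.

\begin{lemma}
\label{lem:pos}
Let $x>0$ and $0<z\le\rho(x)$.
Then $I_0^+\ge0$, with equality if and only if $d=1$.
Likewise $I_0^-\ge0$, with equality if and only if $c=1$.
\end{lemma}

\begin{proof}
By the substitution $y\mapsto1/y$ it suffices to treat $I_0^+$.
Let $z<\rho(x)$ and $j\ge1$.
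The quotient $G_j/G_0$ counts walks which end at their first visit to ordinate $j$.
Concatenating $m$ such walks and a bridge is injective, so $G_{mj}\ge(G_j/G_0)^mG_0$.
By~\eqref{eq:res} we have $G_{mj}=\Oc(v^{-mj})$ as $m\to\infty$. Hence $G_j\le v^{-j}G_0$.
When we insert~\eqref{eq:res} into this inequality, the terms with $r_+$ cancel and we get
\[
 v^jI_j^+\le I_0^+\qquad\text{for all } j\ge0 .
\]
By continuity this also holds for $z=\rho(x)$.
The left-hand side tends to $0$ as $j\to\infty$, so $I_0^+\ge0$.

If $d=1$, we can move the circle to infinity and find $I_0^+=0$.
Suppose now that $d\ge2$ and $I_0^+=0$. Then $I_j^+\le0$ for all $j\ge0$.
Let $v'$ be the smallest modulus of a root with $|y|>v$.
The Laurent series $\sum_jI_j^+y^j$ represents $1/(1-zP)$ for $v<|y|<v'$, and its part with $j<0$ is analytic for $|y|>v$.
Therefore $\sum_{j\ge0}(-I_j^+)y^j$ has radius of convergence $v'$.
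It is regular at $y=v'$, because $v$ is the largest positive root.
This contradicts Pringsheim's theorem.
\end{proof}

\begin{remark}
At $z=\rho(x)$, the lemma confirms the two sign assertions on partial fractions conjectured in~\cite[Section~3]{Ru04}.
In this case $I_0^\pm$ are also the constant terms at $\pm\infty$ of the potential kernel of the vertical walk, whose positivity is known to probabilists; see Uchiyama~\cite{Uc11}.
In Section~\ref{sec:free} we will need the lemma for all $z$.
\end{remark}

To describe $r_\pm$ near the singularity we use the coordinate
\[
 Y=\operatorname{sgn}(y-\tau(x))\sqrt{P(x,y)-1/\rho(x)} .
\]
The map $(x,y)\mapsto(x,Y)$ is an analytic diffeomorphism from $(0,\infty)^2$ onto $(0,\infty)\times\R$.
Put $\Theta_j(x,Y)=y^{-j-1}\,\partial y/\partial Y$.
The roots $v$ and $u$ correspond to $Y=\pm q$, where $q=\sqrt{\Delta/z}$.
Since $P_y=2Y\,\partial Y/\partial y$, we have
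\begin{equation}
\label{eq:Theta}
 r_+v^{-j}=\frac{\Theta_j(x,q)}{2zq},\qquad r_-u^{-j}=\frac{\Theta_j(x,-q)}{2zq}.
\end{equation}

\begin{proposition}
\label{prop:bridges}
For every $j$ there are functions $\alpha_j$ and $\beta_j$, analytic at $(1,1)$, such that
\begin{equation}
\label{eq:Gj}
 G_j(z,x)=\frac{\alpha_j(z,x)}{\sqrt\Delta}+\beta_j(z,x),\qquad \alpha_j(1,1)=\frac1{\sqrt2\,\sigma},
\end{equation}
for $z<1$ and $x\in\T$ close to $1$.
The function $f=B$ satisfies {\rm[L]} with
\begin{equation}
\label{eq:kappa}
 \kappa=\frac{\sigma}{\sqrt2}\bigl(I_0^-(1,1)+I_0^+(1,1)\bigr).
\end{equation}
In particular, $\kappa>0$ if $\Sc$ is jumping, and $\kappa=0$ otherwise.
\end{proposition}

\begin{proof}
Take the mean of the two expressions in~\eqref{eq:res} and insert~\eqref{eq:Theta}.
For real $x$ with $z<\rho(x)$ this gives~\eqref{eq:Gj} with
\[
 \alpha_j=\frac{\Theta_j(x,q)+\Theta_j(x,-q)}{4\sqrt z},\qquad \beta_j=\frac{I_j^-+I_j^+}2 .
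\]
Being even in $q$, the function $\alpha_j$ is analytic in $(z,x)$, and $\Theta_j(1,0)=\sqrt2/\sigma$.
The identity extends analytically along a fixed short arc of $\T$, since $\Re\Delta>0$ there.

For $|z|\le1$ and $x,y\in\T$ we have $|zP|\le1$, and so $\Re\,(1-zP)^{-1}\ge1/2$ unless $zP=1$.
As $\Lambda=\Z^2$, the only solution of $zP=1$ with $z\in[0,1]$ is $z=x=y=1$.
Integrating over $y\in\T$ shows that $B$ is analytic with $\Re B\ge1/2$ on $([0,1]\times\T)\setminus\{(1,1)\}$.
This gives the continuation of $L=\log B$.
Finally, inverting~\eqref{eq:Gj} for $j=0$ yields~\eqref{eq:decomp} with
\begin{equation}
\label{eq:gh}
 g=\frac{-\beta_0\Delta}{\alpha_0^2-\beta_0^2\Delta},\qquad h=\frac{\alpha_0}{\alpha_0^2-\beta_0^2\Delta}.
\end{equation}
Hence $\kappa=\beta_0(1,1)/\alpha_0(1,1)$, which is~\eqref{eq:kappa}. Its sign follows from Lemma~\ref{lem:pos}.
\end{proof}

\subsection{Prescribed endpoint}
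\label{sec:fixed}

The \emph{period} $p$ is the greatest common divisor of the lengths of all closed walks.
All walks from the origin to a given point have the same length modulo $p$.
We call the lengths in this residue class \emph{admissible}.

\begin{theorem}[Asymptotics for a prescribed endpoint]
\label{theo:fixed}
Let $\Sc$ be any non-degenerate step set, let $\mu$ be the minimum of $P$ on $(0,\infty)^2$, and let $\kappa$ be the constant~\eqref{eq:kappa} of the normalized model.
For every $(i,j)\in\Lambda\setminus\Hc$ there is a constant $K_{ij}>0$ such that, for admissible $n\to\infty$,
\[
 s_{ij}(n)=K_{ij}\,\mu^nn^{-3/2}\left(1-\frac{\kappa}{\sqrt{\pi n}}+\Oc\left(\frac{\log n}n\right)\right).
\]
\end{theorem}

\begin{proof}
We may assume~\eqref{eq:norm}. In this proof and the next we write $\mathrm i$ for the imaginary unit.
For $|z|<1$, the function $U=B_+=e^{L_+}$ is analytic on $|x|\le1$, and $V=B_+/B=e^{-L_\le}$ is analytic on $|x|\ge1$.
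By~\eqref{eq:WH},
\begin{equation}
\label{eq:Sij}
 S_{ij}(z)=\frac1{2\pi\mathrm i}\oint_{\T}\frac{G_j}{B}\,U\,\frac{dx}{x^{i+1}}.
\end{equation}

Our first goal is to move the contour away from $x=1$.
By~\eqref{eq:Gj} we have $G_j=A_jB+C_j$, where $A_j=\alpha_j/\alpha_0$ and $C_j=\beta_j-A_j\beta_0$ are analytic at $(1,1)$.
Thus, on a short arc around $x=1$,
\begin{equation}
\label{eq:split}
 \frac{G_j}{B}\,U=A_jU+C_jV .
\end{equation}
For the first summand we replace this arc by its chord.
For the second we replace it by a path outside the unit disc with the same ends.
On the rest of $\T$, the factor $G_j/B$ is analytic at $z=1$.

Now $U$ and $V$ are only evaluated on compact sets to which the first part of Theorem~\ref{theo:scheme} applies.
Put
\[
 \xi=\sqrt Z+\frac{\kappa}{2\pi}Z\log Z .
\]
Exponentiating~\eqref{eq:form} shows that $U$ and $V$ continue analytically to small $Z$ with $|\arg Z|<\pi$.
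There each of them is a linear combination of $1$, $\xi$, and $Z$, with coefficients continuous in $x$, up to a uniform error $\Oc(|Z^{3/2}\log Z|)$.
After integration we obtain, in the same domain,
\begin{equation}
\label{eq:Sexp}
 S_{ij}(z)=S_{ij}(1)-k_{ij}\,\xi+k_{ij}'Z+\Oc\bigl(|Z^{3/2}\log Z|\bigr).
\end{equation}

Next we show that $k_{ij}>0$.
Since $S_{10}=[x^1]B_+=L_1$, Theorem~\ref{theo:scheme} gives $k_{10}=1/(2\sqrt\lambda)$.
Take an unconstrained walk from $(1,0)$ to $(i,j)$ which uses every step.
Sort its steps by decreasing height if $j\ge0$, and by increasing height if $j<0$.
The new walk has no inner vertex on the horizontal axis, so it avoids $\Hc$.
If it has length $m$ and weight $\omega$, then $S_{ij}-\omega z^mS_{10}$ has non-negative coefficients.
Hence this series is non-decreasing on $[0,1]$, and $k_{ij}\ge\omega k_{10}>0$.

Finally, let $|z|=1$.
If $zP(x,y)=1$ for some $x,y\in\T$, then $zx^ky^l=1$ for every step $(k,l)$.
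Multiplying along closed walks gives $z^p=1$.
At all other points of the unit circle the integrand of~\eqref{eq:Sij} is analytic, as in the proof of Proposition~\ref{prop:bridges}.
Moreover, $S_{ij}$ is a power of $z$ times a series in $z^p$, so the $p$-th roots of unity contribute equally to the admissible coefficients.
Singularity analysis~\cite[Chapter~VI]{FlSe09} applied to~\eqref{eq:Sexp} yields
\[
 s_{ij}(n)=p\,k_{ij}\left(\frac{n^{-3/2}}{2\sqrt\pi}-\frac{\kappa}{2\pi}\,n^{-2}\right)+\Oc\bigl(n^{-5/2}\log n\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the third part of Theorem~\ref{theo:class}]
If $\Sc$ is jumping, the coefficient of $Z\log Z$ in~\eqref{eq:Sexp} is non-zero.
So $S_{ij}$ has no Puiseux expansion at $z=1$, and it is transcendental.

Otherwise $c=d=1$.
Then~\eqref{eq:res} reduces to $G_j=Bv^{-j}$ for $j\ge0$ and $G_j=Bu^{-j}$ for $j\le0$, where
\[
 u=\frac{1-zP_0-1/B}{2zP_1},\qquad \frac1v=\frac{1-zP_0-1/B}{2zP_{-1}} .
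\]
As $B^{-2}\in\R[z,x,1/x]$, equation~\eqref{eq:split} now holds globally.
The functions $A_j$ and $C_j$ are rational, and their denominators are products of powers of $z$, $x$, and $P_{\pm1}(x)$.
For small $z$ we take the integral~\eqref{eq:Sij} over a circle containing no zero of $P_{\pm1}$.
We evaluate the first summand by its residues inside this circle, and the second by its residues outside, including infinity.
Since $U$ and $V$ are algebraic, each of these finitely many residues is algebraic in $z$.
\end{proof}

\begin{example}
Consider square lattice walks which avoid the points $k(m_1,m_2)$, $k\le0$, where $m_1$ and $m_2$ are coprime.
This family was singled out in~\cite[Section~9.2]{Bo01}.
A unimodular map turns it into a slit plane model with heights $\pm m_1$ and $\pm m_2$.
By Theorem~\ref{theo:class}, only the horizontal, vertical, and diagonal half-lines give an algebraic or D-finite generating function.
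For slope $1/2$ we have $P(1,y)=(y^2+y+y^{-1}+y^{-2})/4$ and $\sigma^2=5/2$. Furthermore,
\[
 \frac1{1-P(1,y)}=\frac45\left(\frac1{2-y-y^{-1}}+\frac1{3+y+y^{-1}}\right).
\]
Thus $I_0^\pm(1,1)=4/(5\sqrt5)$, and $\kappa=4/5$.
\end{example}

\subsection{Free endpoint}
\label{sec:free}

For $x\ne1$, the second part of Theorem~\ref{theo:scheme} applies directly to $S(z,x,y)$.
The value $x=1$ is needed, for instance, for the length generating function of any model without drift.
Here we have to show that $N\not\equiv0$.
The integrand of~\eqref{eq:N} changes sign at $x=1$, so $\kappa>0$ does not suffice.
Instead, we extend $N$ to $(0,1)$ and study it as $z\to0$.

The points $X_\pm(z)$ are defined for all $z\in(0,1)$. For $X_-<x<X_+$ we put
\[
 E(z,x)=\frac{r_-+r_+}{B}-1 .
\]
Lemma~\ref{lem:pos} and~\eqref{eq:res} give $0<r_\pm\le B$, and therefore
\begin{equation}
\label{eq:Ebound}
 |E(z,x)|\le1 .
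\end{equation}
Near $(1,1)$ we have $r_-+r_+=2\alpha_0/\sqrt\Delta$, so by~\eqref{eq:gh} the quotient in~\eqref{eq:N} equals $1/E$. Hence
\begin{equation}
\label{eq:Nglobal}
 N(z)=\pv\int_{X_-(z)}^{X_+(z)}\log\frac1{|E(z,x)|}\;\frac{dx}{x(x-1)} .
\end{equation}
We use this formula to define $N(z)$ for all $z\in(0,1)$ with $E(z,1)\ne0$.
As $E$ may have zeros, this extension is only piecewise analytic.
The next lemma controls how it changes from one piece to the next.

\begin{lemma}
\label{lem:bounded}
If $N(z)$ vanishes identically near $z=1$, then it has a finite limit as $z\to0$.
\end{lemma}

\begin{proof}
We first rewrite $N$ as an integral over a circle.
The map $t=\operatorname{sgn}(x-1)\sqrt{1/\rho(x)-1}$ is an algebraic and analytic diffeomorphism from $(0,\infty)$ onto $\R$, and $t^2+q^2=Z$.
For $(t,q)\in\R^2$ let $x=x(t)$, $z=1/(1+t^2+q^2)$, and
\[
 \Phi(t,q)=2zq\,I_0^+(z,x)+\Theta_0(x,q).
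\]
This function is real analytic on $\R^2$.
By~\eqref{eq:res} and~\eqref{eq:Theta}, for $q>0$ we have
\[
 \Phi(t,q)=2zqB>0,\qquad \Phi(t,-q)=2zq(r_-+r_+-B)=E\,\Phi(t,q).
\]
In particular $\Phi$ is algebraic, and being analytic it is semialgebraic~\cite[Section~8.1]{BCR98}.
From now on we regard $N$ as a function of $R=\sqrt Z\in(0,\infty)$. With
\[
 F(R,\psi)=\Phi(R\cos\psi,R\sin\psi),\qquad D(R,\psi)=1-\frac1{x(R\cos\psi)},
\]
equation~\eqref{eq:Nglobal} becomes
\[
 N=-\pv\int_0^{2\pi}\log|F|\;\frac{D_\psi}{D}\,d\psi .
\]

The real zeros of $D(R,\cdot)$ are $\pm\pi/2$ modulo $2\pi$, and they are simple.
The function $\Phi$ does not vanish identically on any circle around the origin, nor on the line $t=0$.
By semialgebraic cell decomposition, finitely many \emph{exceptional} radii therefore cut $(0,\infty)$ into intervals with the following property.
On each interval the real zeros of $F(R,\cdot)$ are analytic functions of $R$, have constant multiplicities, and differ from $\pm\pi/2$.

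On such an interval, $\log|F|$ and $\log|D|$ are distributions in $\psi$ which depend smoothly on $R$ and have disjoint singular supports.
Their first derivatives are the principal values of the logarithmic derivatives.
So we may differentiate with respect to $R$ and integrate by parts, which gives
\begin{equation}
\label{eq:Nprime}
 \frac{dN}{dR}=-\pv\int_0^{2\pi}W\,d\psi,\qquad W=\frac{F_RD_\psi-F_\psi D_R}{FD}.
\end{equation}
All real poles of $W$ are simple.

Fix any $R_0>0$.
Choose $\delta>0$ such that $F(R_0,\cdot)$ and $D(R_0,\cdot)$ are analytic on the strip $|\Im\psi|\le\delta$ and have only real zeros there.
Let $I(R)$ be the mean of the integrals of $W$ over one period of the lines $\Im\psi=\delta$ and $\Im\psi=-\delta$.
It is analytic in a full neighborhood of $R_0$.
If $R_0$ is not exceptional, all zeros in the strip stay real for $R$ near $R_0$.
Then $dN/dR=-I$, and $N$ is analytic at $R_0$.

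If $R_0$ is exceptional, let $R$ vary in a small interval on one side of $R_0$.
The non-real poles of $W$ in the strip are then zeros $\psi_k(R)$ of $F$, analytic in $R$ and with constant multiplicities $m_k$.
Put $D_k(R)=D(R,\psi_k(R))$. The residue of $W$ at $\psi_k$ is
\[
 -m_k\,\frac{\psi_k'D_\psi+D_R}{D}=-m_k\frac{D_k'}{D_k}.
\]
The complex zeros of $\Phi$ lie on an algebraic curve, which meets all but finitely many of the conics $t^2+q^2=R^2$ in finite sets.
Hence $R\cos\psi_k(R)$ is an algebraic function of $R$, and so is $D_k$.
By~\eqref{eq:Nprime} and the residue theorem,
\[
 \frac{dN}{dR}=-I(R)+\pi i\sum_k\varepsilon_km_k\frac{D_k'}{D_k},\qquad \varepsilon_k=\operatorname{sgn}\Im\psi_k .
\]
Let $\tilde I$ be a primitive of $I$ near $R_0$.
We have shown that, on each side of $R_0$, the function $e^{N/(\pi i)}$ is $e^{-\tilde I/(\pi i)}$ times a non-zero algebraic function.
Suppose that $e^{N/(\pi i)}$ is algebraic to the left of $R_0$.
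Then so is $e^{-\tilde I/(\pi i)}$, which is analytic at $R_0$ and therefore algebraic on both sides.
Thus $e^{N/(\pi i)}$ is also algebraic to the right of $R_0$, and by analyticity on the whole next interval.

By assumption $e^{N/(\pi i)}=1$ on the first interval.
After finitely many steps we find that $e^{N/(\pi i)}$ is algebraic for all large $R$.
It has modulus $1$ because $N$ is real, so it converges as $R\to\infty$.
As $N$ is continuous for large $R$, it converges as well.
\end{proof}

\begin{lemma}
\label{lem:unbounded}
If $\Sc$ is jumping, then $N(z)\to-\infty$ as $z\to0$.
\end{lemma}

\begin{proof}
Put $M=\log(1/|E|)$, which is non-negative by~\eqref{eq:Ebound}. Let
\[
 \ell=\log\frac1z,\qquad E_0=\frac1c+\frac1d-1 .
\]
Since $\max(c,d)\ge2$, we have $|E_0|<1$. We derive three estimates as $z\to0$.

First, there is an $\varepsilon>0$ such that
\begin{equation}
\label{eq:middle}
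 E(z,x)=E_0+\Oc(z^\varepsilon)\qquad\text{uniformly for } z^\varepsilon\le x\le z^{-\varepsilon}.
\end{equation}
Indeed, let $k$ bound the absolute values of the abscissas of the steps.
In this range every non-zero $P_j(x)$ and its reciprocal are $\Oc(z^{-k\varepsilon})$.
Hence $zP(x,1)=\Oc(z^{1-k\varepsilon})$, which for $k\varepsilon<1$ implies $z<\rho(x)$, $u<1<v$, and $B=1+\Oc(z^{1-k\varepsilon})$.
From $1=zP(x,v)\le zP(x,1)v^d$ we get $1/v=\Oc(z^{(1-k\varepsilon)/d})$.
The numbers $zP_jv^j$ add up to $1$, and for $j<d$ they are at most $P_j/(P_dv)=\Oc(z^{-2k\varepsilon}/v)$.
For small $\varepsilon$ it follows that $1/r_+=\sum_jjzP_jv^j=d+\Oc(z^\varepsilon)$.
In the same way $1/r_-=c+\Oc(z^\varepsilon)$, and~\eqref{eq:middle} follows.

Second, there is an $\eta>0$ such that
\begin{equation}
\label{eq:pole}
 \pv\int_{1-\eta}^{1+\eta}\frac{M\,dx}{x(x-1)}=
 \begin{cases}\Oc(1),&\text{if }E_0\ne0,\\ \Oc(\ell),&\text{if }E_0=0.\end{cases}
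\end{equation}
To see this, put $z=s^{cd}$.
The implicit function theorem applied to $u=s^d(u^cP(x,u))^{1/c}$ shows that $u$ is analytic in $(s,x)$ at $(0,1)$.
The same then holds for $r_-=-P(x,u)/(uP_y(x,u))$, by symmetry for $r_+$, and thus for $E$.
By the Weierstrass preparation theorem,
\[
 E=s^\nu\,\tilde E(s,x)\prod_l(x-x_l(s)),
\]
where $\tilde E$ is analytic and non-zero near $(0,1)$, the finitely many $x_l(s)$ tend to $1$, and $\nu=0$ if $E_0\ne0$.
The factor $s^\nu$ contributes $\Oc(\nu\ell)$ to the integral, and $\tilde E$ contributes $\Oc(1)$.
Each linear factor contributes $\Oc(1)$ as well, because $\frac1{x(x-1)}=\frac1{x-1}-\frac1x$ and, for every complex number $a$,
\[
 \left|\pv\int_{-\eta}^\eta\log|t-a|\,\frac{dt}t\right|\le\int_0^\infty\log\left|\frac{t+1}{t-1}\right|\frac{dt}t<\infty .
\]

Third, uniformly for $1+\eta\le X\le X_+$,
\begin{equation}
\label{eq:tail}
 \int_X^{X_+}\frac{M\,dx}{x(x-1)}=\Oc\left(\frac{\ell+\log X}{X}\right).
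\end{equation}
For this we use that $E$ is algebraic and not identically zero.
So $\sum_mQ_m(z,x)E^m=0$ for some polynomials $Q_m$ with $Q_0\ne0$.
By~\eqref{eq:Ebound} we have $|Q_0|\le|E|\sum_{m\ge1}|Q_m|$.
Factor $Q_0$ as a polynomial in $x$, with roots $x'_l(z)$.
Its leading coefficient is a non-zero polynomial in $z$. Hence for $x\ge1$,
\[
 M\le\Oc(\ell+\log x)+\sum_l\max\left(0,\log\frac1{|x-x'_l(z)|}\right).
\]
Each term of the last sum has integral at most $2$ over $\R$, which proves~\eqref{eq:tail}.

We now combine these estimates, using that the integrand of~\eqref{eq:Nglobal} is at most $-M/x\le0$ for $x<1$.
Let $E_0\ne0$.
The range $x\ge1-\eta$ contributes $\Oc(1)$ by~\eqref{eq:pole}, \eqref{eq:middle}, and~\eqref{eq:tail} with $X=z^{-\varepsilon}$.
Applying~\eqref{eq:middle} on $[z^\varepsilon,1-\eta]$ we get
\[
 N(z)\le-\varepsilon\ell\log\frac1{|E_0|}+\Oc(1).
\]
Let $E_0=0$.
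The range $x\ge1-\eta$ contributes $\Oc(\ell)$ by~\eqref{eq:pole} and~\eqref{eq:tail}.
On $[z^\varepsilon,1-\eta]$ we have $M\ge\varepsilon\ell-\Oc(1)$ by~\eqref{eq:middle}.
Hence $N(z)\le-\varepsilon^2\ell^2+\Oc(\ell)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{theo:class}]
By Proposition~\ref{prop:bridges}, the function $B$ satisfies [L] with $g_z(1,1)\ne0$.
By Lemmas~\ref{lem:bounded} and~\ref{lem:unbounded}, $N$ does not vanish identically near $z=1$.
So Theorem~\ref{theo:scheme} shows that none of the following series is D-finite:
\[
 B_+(z,x)\ \text{ for }0<x<1,\qquad
 \frac{B_+(z,1)}{\sqrt{B(z,1)}},\qquad
 \frac{B_+(z,x)}{B(z,x)}\ \text{ for }x>1 .
\]
By~\eqref{eq:WH}, each of them is the product of the corresponding series $S(z,x,y)$ and an algebraic series.
As algebraic series are D-finite and products of D-finite series are D-finite, $z\mapsto S(z,x,y)$ is not D-finite.
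Finally, a linear differential equation in $z$ for the trivariate series would remain non-trivial for some positive values of $x$ and $y$. Hence no such equation exists.
\end{proof}

\subsection{Returns to the slit}
\label{sec:returns}

In our last application the walks may return to $\Hc$, but each return multiplies the weight by a factor $b$.
Let $S^{(b)}(z,x,y)$ be their generating function.
For $b=0$ we recover the slit plane, and for $b=1$ the rational generating function of all walks.

\begin{theorem}[Penalized returns]
\label{theo:returns}
Let $\Sc$ be non-degenerate and $0<b<1$.
Then for all $x,y>0$ the series $z\mapsto S^{(b)}(z,x,y)$ is not D-finite.
\end{theorem}

\begin{proof}
Let $\Omega(z,x)$ count the non-empty walks ending on $\Hc$, without the factor $b$ for their last vertex.
Put $V=1-(1-b)\Omega$ and $f=b+(1-b)B$.
Appending a step gives $(1-zP)S^{(b)}=V$.
Hence $VB=[y^0]S^{(b)}$, which equals $1+b\Omega$ up to positive powers of $x$.
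It follows that $Vf-1$ contains only positive powers of $x$.
As in Proposition~\ref{prop:WH} we conclude that
\[
 S^{(b)}(z,x,y)=\frac{f_+(z,x)}{\bigl(b+(1-b)B(z,x)\bigr)\bigl(1-zP(x,y)\bigr)} .
\]
Apart from the factor $f_+$, this is the generating function for returns to zero in~\cite[Section~3.2]{Wa20}.

The function $f$ is algebraic, and $\Re f\ge1/2$ wherever $\Re B\ge1/2$.
It has the form~\eqref{eq:Gj} with $(1-b)\alpha_0$ and $b+(1-b)\beta_0$ in place of $\alpha_0$ and $\beta_0$.
So it satisfies [L], and $g_z(1,1)>0$ by~\eqref{eq:gh} and Lemma~\ref{lem:pos}.
Its integral $N$ is given by~\eqref{eq:Nglobal} with
\[
 E=\frac{(1-b)(r_-+r_+)}{f}-1,
\]
and~\eqref{eq:Ebound} still holds.
The proof of Lemma~\ref{lem:bounded} applies with $2bzq+(1-b)\Phi$ in place of $\Phi$.
The proof of Lemma~\ref{lem:unbounded} applies with $E_0=(1-b)(\frac1c+\frac1d)-1$, and now $|E_0|<1$ for all $c$ and $d$.
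Theorem~\ref{theo:scheme} gives the claim as in Section~\ref{sec:free}.
\end{proof}

Thus, for the square lattice, the two values $b=0$ and $b=1$ are the only ones in $[0,1]$ with a D-finite generating function.

\end{document}
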